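# Adiabatic transitions in a Boson reservoir at fixed coupling and for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a slowly driven finite-level system coupled to a free Bose field by an instantaneously energy-conserving interaction. Joye, Merkli and Spehner identified the reservoir's contribution to the two-level transition probability when the coupling $\lambda$ lies between two powers of the adiabatic parameter $\varepsilon$. We determine this contribution to all orders in $\lambda$, with an error $o(\lambda^2\varepsilon)$ that is uniform in $\lambda$. The reservoir correlation function need only be integrable. The coupling need not be small, provided a renormalized gap stays open. For any number of levels we also prove that the populations follow a Pauli master equation up to physical times of order $\varepsilon^{-2}$, and uniformly in time when that equation is mixing.

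## 1. Introduction

We consider the equation
$$
i\varepsilon\partial_t\Psi=\big(H_S(t)+\lambda B(t)\otimes\Phi(g)+H_R\big)\Psi,\qquad [H_S(t),B(t)]=0 .\tag{1.1}
$$
For two levels, let $p^\lambda(t)$ be the probability of a transition from level 1 to level 2. The remaining notation is defined in Section 2.

### Previous results

To our knowledge, the best result for (1.1) is the main theorem of Joye, Merkli and Spehner [1]. They assume a gap and $C^4$ data, with projections whose first four derivatives vanish at $t=0$. They also assume, for some $m>0$, that $|\gamma(u)|\le C(1+|u|)^{-1-m}$ and that $\hat\gamma(\omega)/\omega^m$ has a finite limit at $0+$. With $m_1=\min(m,1)$, they prove for $t\le1$ that
$$
p^\lambda(t)=p^0(t)+\frac{\lambda^2\varepsilon}{2}\int_0^t\frac{|A_{21}|^2b_{12}^2}{e_{12}^2}\,\hat\gamma(e_{12})\,ds+\mathrm{Err},\tag{1.2}
$$
where, up to logarithms when $m=1$,
$$
\mathrm{Err}=O\big(\varepsilon^3+\lambda\varepsilon^{\frac{3+m_1}2}+\lambda^2\varepsilon^{1+\frac m{2m-m_1+2}}+\lambda^3\varepsilon^{\frac{1+m_1}2}+\lambda^4\varepsilon^{m_1}+\lambda^5\varepsilon^{\frac{m_1}2}+\lambda^6\big).
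$$
This bound is smaller than the reservoir term at best for $\varepsilon\ll\lambda\ll\varepsilon^{1/4}$. At fixed $\lambda$ it does not tend to zero. The hypotheses exclude the Ohmic reservoir at positive temperature.

Related work treats other models or regimes.

- Adiabatic transitions for Lindblad evolutions are computed in [2, 3, 4], and for the single-excitation Wigner–Weisskopf model in [5].
- Master equations at weak coupling are justified in, for example, [6, 7, 8].
- The time-independent spin-boson model with arbitrary coupling and small tunnelling is treated in [9, 10], by spectral methods, at positive temperature and for regular form factors.

### What is new

1. **Fixed coupling.** Theorem 1 gives $p^\lambda-p^0=\varepsilon\int_0^t\Gamma_{1\to2}+o(\lambda^2\varepsilon)$ uniformly in $\lambda$, with an explicit non-perturbative rate. For fast enough decay of $\gamma$, the error is $O(\lambda^2\varepsilon^2)$, and this power of $\varepsilon$ is optimal.
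2. **No relation between the parameters.** Formula (1.2) holds with $\mathrm{Err}=o(\lambda^2\varepsilon)$ however $(\varepsilon,\lambda)$ tends to $(0,0)$.
3. **Weaker hypotheses.** We need only $\gamma\in L^1$, which includes the thermal Ohmic case. We also need less smoothness.
4. **Long times and $d$ levels.** Theorem 2 covers times at which the populations change by order one. Under a mixing condition it covers all $t\ge0$.

The rate has the form of the golden rule in the tunnelling amplitude, familiar from the spin-boson model [11]. Here the non-adiabatic coupling plays the role of tunnelling.

We do not estimate a Dyson series term by term. A pull-through formula shows that each component of the exact solution is nearly an eigenvector of the future annihilation operators. The deviations satisfy a hierarchy resembling that of [12], and a telescoping sum over this hierarchy shows that they do not accumulate.

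## 2. Setting and results

Let $h$ be a self-adjoint operator on a Hilbert space $\mathfrak h$, and let $g\in\mathfrak h$. On the bosonic Fock space over $\mathfrak h$, with vacuum $\Omega$, put $H_R=d\Gamma(h)$ and $\Phi(g)=(a(g)+a^*(g))/\sqrt2$. Inner products are antilinear in the first argument. Set
$$
\gamma(u)=\langle e^{iuh}g,g\rangle,\qquad \hat\gamma(\omega)=\int_{\mathbb R}e^{i\omega u}\gamma(u)\,du\ge0 .
$$
This setting includes thermal reservoirs, through the Araki–Woods representation [1, §6].

On $\mathbb C^d$ let $H_S=\sum_je_jP_j$ and $B=\sum_jb_jP_j$, where the $P_j(t)$ form a complete set of rank-one orthogonal projections. Write $e_{jk}=e_j-e_k$ and $b_{jk}=b_j-b_k$. Choose unit vectors $\varphi_j\in\operatorname{Ran}P_j$ with $\langle\varphi_j,\dot\varphi_j\rangle=0$, and put
$$A_{jk}=-i\langle\varphi_j,\dot\varphi_k\rangle .$$
The matrix $A$ is Hermitian with zero diagonal. The initial state is $\Psi(0)=\psi\otimes\Omega$ with $\|\psi\|=1$. The populations are $p_j(t)=\|P_j(t)\Psi(t)\|^2$.

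Define
$$
c(u)=\tfrac12\lambda^2\gamma(u),\qquad \tau(u)=\int_u^\infty c,\qquad \tau_0=\tau(0),\qquad Q(u)=u\operatorname{Re}\tau_0-\int_0^u\tau .
$$
The renormalized energies and the complex gaps are
$$
\tilde e_j=e_j+b_j^2\operatorname{Im}\tau_0,\qquad
z_{jk}=\tilde e_{jk}+ib_{jk}^2\operatorname{Re}\tau_0=e_{jk}+ib_{jk}(b_j\bar\tau_0-b_k\tau_0).\tag{2.1}
$$
Note that $\operatorname{Re}\tau_0=\lambda^2\hat\gamma(0)/4$.

### Hypotheses

- **(H1)** $e_j,b_j\in C^2([0,\infty))$ and $P_j\in C^3([0,\infty))$. These functions and their derivatives up to the stated order are bounded.
- **(H2)** $\gamma\in L^1(\mathbb R)$.
- **(H3)** $\lambda$ ranges over a bounded set $\Lambda\subset[0,\infty)$, and $|z_{jk}(t)|\ge z_*>0$ for all $j\ne k$, $t\ge0$ and $\lambda\in\Lambda$.

Data given only on $[0,1]$ can be extended, at the cost of halving $z_*$: continue them slightly past $1$, and then slow the time parameter to a halt.

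At $\lambda=0$, (H3) is the usual gap condition. Given that condition, (H3) holds on $\Lambda=[0,\lambda_0]$ for small $\lambda_0$. It holds for **every** $\lambda_0$ in each of the following cases:

- all $b_j^2$ are equal, as for a traceless two-level coupling;
- $\hat\gamma(0)>0$, because then $|e_{jk}|\le|z_{jk}|+C\lambda^2|b_{jk}|\le |z_{jk}|+C'|z_{jk}|^{1/2}$.

### Error parameters

Fix a positive, continuous, integrable function $\nu\ge|\gamma|$ on $[0,\infty)$. Put
$$
\delta(s)=\int_0^\infty\nu(u)\min(1,su)\,du,\qquad \delta=\delta(\varepsilon),\qquad
\sigma=\int_0^\infty\nu(u)\min(1,\varepsilon u+\varepsilon u^2+\lambda^2\delta u)\,du .
$$
By dominated convergence, $\sigma\to0$ as $\varepsilon\to0$, uniformly in $\lambda\in\Lambda$. If $\int u^2|\gamma|<\infty$, we can choose $\nu$ so that $\sigma=O(\varepsilon)$.

The estimates improve under the following optional condition.

- **(S)** $\gamma\in C^2$ and, for some $m>0$, $|\gamma^{(n)}(u)|\le C(1+u)^{-1-m-n}$ for $u\ge0$ and $n=0,1,2$.

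When (S) holds, we take $\nu=C(1+u)^{-1-m}$ and **redefine $\sigma=\delta$**. Then $\sigma$ is of order $\varepsilon$, $\varepsilon|\ln\varepsilon|$ or $\varepsilon^m$, according as $m>1$, $m=1$ or $m<1$.

Throughout, $0<\varepsilon\le\varepsilon_0$. The number $\varepsilon_0$ and all constants depend only on $d$, $\nu$ and the bounds in the hypotheses. In particular, they are independent of $\varepsilon$, of $\lambda\in\Lambda$, of $\psi$ and of all time variables.

### Main results

For $j\ne k$ define the rate
$$
\Gamma_{j\to k}(t)=2|A_{jk}(t)|^2\,\lim_{s\downarrow0}\operatorname{Re}\int_0^\infty e^{-su}\exp\big(i\tilde e_{jk}(t)u-b_{jk}(t)^2Q(u)\big)\,du .\tag{2.2}
$$

**Theorem 1.** *Let $d=2$ and assume (H1)–(H3) with $0\in\Lambda$. Suppose $\dot P_1(0)=0$ and $\psi=\varphi_1(0)$, and write $p^\lambda=p_2$. Then for $0\le t\le1$,*
$$
\Big|p^\lambda(t)-p^0(t)-\varepsilon\int_0^t\Gamma_{1\to2}(s)\,ds\Big|\le C\lambda^2\varepsilon\sigma .
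$$

**Theorem 2.** *Assume (H1)–(H3), with $d\ge2$ and $\psi$ arbitrary. Let $\pi$ solve*
$$
\dot\pi_j=\varepsilon\sum_{k\ne j}\big(\Gamma_{k\to j}\pi_k-\Gamma_{j\to k}\pi_j\big),\qquad \pi(0)=p(0).\tag{2.3}
$$

*(a) For all $t\ge0$,*
$$\|p(t)-\pi(t)\|_1\le C\varepsilon\big(1+(\varepsilon+\lambda^2\sigma)t\big).$$

*(b) Let $\Gamma_*=\sum_n\min_{k\neq n}\Gamma_{k\to n}$. If $\int_t^{t+s_0}\Gamma_*\ge\Gamma_0>0$ for all $t\ge0$, then*
$$
\sup_{t\ge0}\|p(t)-\pi(t)\|_1\le C\varepsilon+Cs_0(\varepsilon+\Gamma_0^{-1})(\varepsilon+\lambda^2\sigma).
$$
*At fixed $\lambda$, this is $O(\sigma)$.*

*(c) If $\psi=\varphi_1(0)$, $j\ne1$ and $t\le1$, then $p_j(t)=\varepsilon\int_0^t\Gamma_{1\to j}+O(\varepsilon^{3/2}+\lambda^2\varepsilon\sigma)$.*

**Proposition 3.** *Assume (H1)–(H3).*

*(a) The limit in (2.2) exists, is continuous in $t$, and satisfies $0\le\Gamma_{j\to k}\le C\lambda^2$.*

*(b) If $0\in\Lambda$, then*
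$$\Gamma_{j\to k}=\frac{\lambda^2}{2}\,\frac{|A_{jk}|^2b_{jk}^2}{e_{jk}^2}\,\hat\gamma(e_{jk})+O\big(\lambda^2\delta(\lambda^2)\big).$$

*(c) If $\hat\gamma(-\omega)=e^{-\beta\omega}\hat\gamma(\omega)$ with $0<\beta<\infty$, then $\Gamma_{k\to j}=e^{-\beta\tilde e_{jk}}\Gamma_{j\to k}$. If $\hat\gamma=0$ on $(-\infty,0)$, then $\Gamma_{j\to k}=0$ whenever $\tilde e_j<\tilde e_k$.*

Theorem 1 and Proposition 3(b) immediately give the following.

**Corollary 4.** *Under the hypotheses of Theorem 1, formula (1.2) holds with*
$$\mathrm{Err}=O\big(\lambda^2\varepsilon\,(\sigma+\delta(\lambda^2))\big).$$
*In particular this applies under the hypotheses of [1], for all sufficiently small $\varepsilon$ and $\lambda$. If (S) holds with $m>1$, then $\mathrm{Err}=O(\lambda^2\varepsilon^2+\lambda^4\varepsilon)$.*

### Examples and scope

**Standard form factors.** Take photons in $\mathbb R^3$ with $g(k)=g_0|k|^{\mu/2-1}e^{-|k|/2\omega_D}$, as in [1]. Expanding the Planck factor shows that $\gamma(u)$ is a constant multiple of
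$$
\sum_{n\ge0}(\omega_D^{-1}+n\beta+iu)^{-\mu-1}+\sum_{n\ge1}(\omega_D^{-1}+n\beta-iu)^{-\mu-1}.
$$
At zero temperature only the term $n=0$ is present, so (S) holds with $m=\mu$ for every $\mu>0$. At positive temperature and $\mu>1$, termwise bounds give (S) with $m=\mu-1$.

In the thermal Ohmic case $\mu=1$, replace the sums by integrals over $n\ge0$. The $k$-th derivative of the error is $O(u^{-2-k})$, and the two integrals add up to a multiple of $(\omega_D^{-2}+u^2)^{-1}$. So (S) holds with $m=1$. Here $\hat\gamma(0)>0$, so for a gapped $H_S$ the theorems apply at every coupling strength.

**An explicit rate.** For $\mu=1$ at zero temperature, $b_{jk}^2Q(u)=a_0\ln(1+i\omega_Du)$ with $a_0=2\pi\lambda^2g_0^2b_{jk}^2$. If $a_0>0$ and $\tilde e_{jk}>0$, then
$$
\Gamma_{j\to k}=2\pi|A_{jk}|^2\,\frac{\tilde e_{jk}^{\,a_0-1}e^{-\tilde e_{jk}/\omega_D}}{\Gamma(a_0)\,\omega_D^{a_0}},
$$
with Euler's Gamma function in the denominator. Thus the coefficient in (1.2) really has to be replaced at fixed $\lambda$.

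**Optimality of $\varepsilon^2$.** Take $h\ge1$, a nonzero Schwartz function $\gamma$, $e_1=b_1=0$, $e_2=b_2=1$, and a small fixed $\lambda>0$. Let $P_1$ be smooth and constant near $t=0$. Then $\varphi_1\otimes\Omega$ is an isolated ground state. The standard first-order adiabatic expansion for an isolated eigenvalue [13] gives
$$
p^\lambda=\varepsilon^2|A_{21}|^2\,\|(1+H_R+\lambda\Phi(g))^{-1}\Omega\|^2+O(\varepsilon^3).
$$
The norm equals $1$ at $\lambda=0$, and exceeds $1$ for $\lambda>0$ by Jensen's inequality. Also $\Gamma_{1\to2}=0$. So the error in Theorem 1 is of exact order $\varepsilon^2$ wherever $A_{21}(t)\neq0$.

We do not claim that $\sigma$ is optimal for slowly decaying $\gamma$. We do not treat zeros of $z_{jk}$ or non-integrable $\gamma$.

## 3. The components are nearly coherent

From now on $x,y,u,v$ are physical times, so that $t=\varepsilon x$. We write $b_j(x)$ for $b_j(\varepsilon x)$, and likewise for $e_j$, $A$, $z_{jk}$, $p_j$ and the rates. A function $f$ is called *slow* if $|f|\le C$ and $|f'|\le C\varepsilon$. By (H1), the functions $e_j,b_j,A_{jk},z_{jk}$ are slow, and so are their derivatives divided by $\varepsilon$.

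Put $G(u)=\int_u^\infty\nu$. The definition of $\delta$ and the monotonicity of $G$ give
$$
\varepsilon\int_0^{1/\varepsilon}G=\delta,\qquad \varepsilon\int_0^{\ell/\varepsilon}G\le\ell\delta\quad(\ell\ge1),\qquad \min(1,\varepsilon u)G(u)\le\delta,\qquad \varepsilon\le C\delta\le C\sigma.\tag{3.1}
$$

We pass to the moving basis $\varphi_j$ and to the interaction picture for $H_R$. The state becomes $\Psi=(\psi_1,\dots,\psi_d)$, with $p_j=\|\psi_j\|^2$, and it satisfies $i\Psi'=H\Psi$, where
$$
H=\operatorname{diag}(H_j)+\varepsilon A,\qquad H_j(x)=e_j(x)+b_j(x)\big(a(x)+a^*(x)\big).
$$
Here $a(x)=2^{-1/2}\lambda\,a(e^{ixh}g)$, so $[a(x),a^*(y)]=c(x-y)$. In this basis $B=\operatorname{diag}(b_j)$.

Let $U(x,y)$ and $U_j(x,y)$ be the unitary propagators of $H$ and $H_j$. Let $\mathcal N$ be the number operator. The usual bounds on creation and annihilation operators give, for $R>1$,
$$\|R^{\mathcal N}H(x_1)\cdots H(x_n)\xi\|\le C_R^n\sqrt{n!}\,\|(2R)^{\mathcal N}\xi\|.$$
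Hence the propagators are given by convergent Dyson series on $\mathcal D=\bigcap_{R>1}\operatorname{Dom}R^{\mathcal N}$, leave $\mathcal D$ invariant, and are differentiable there. All operator identities below are used on $\mathcal D$. In particular, for every time $x'$,
$$
[a(x'),U_j(x,y)]=-i\Big(\int_y^xc(x'-v)b_j(v)\,dv\Big)U_j(x,y).\tag{3.2}
$$

For $0\le y\le x$ write $u=x-y$, and set
$$
J_l(x,y)=\int_0^yc(x-v)b_l(v)\,dv,\qquad \xi^l_n(x,y)=\big(a(x)+iJ_l(x,y)\big)^n\psi_l(y).
$$

**Lemma 5.** *There is a constant $M$ such that, for all $n\ge1$, the vector $\xi_n^l$ is $C^1$ in $x$ and*
$$
\|\xi_n^l\|\le(M\lambda^2)^nG(u)^{n-1}\min(G(u),\delta),\qquad
\|\partial_x\xi_n^l\|\le n(M\lambda^2)^nG(u)^{n-1}\varrho .
$$
*Here $\varrho=\varepsilon G(u)+\nu(x)\min(1,\varepsilon y)$, and $\int_y^{y+1/\varepsilon}\varrho\,dx\le2\delta$.*

*Proof.* Let $\Xi_n=(a(x)+iJ_l)^n\Psi(y)$. Since $[a(x),H(y)]=c(x-y)B(y)$,
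$$
\partial_y\Xi_n=-iH\Xi_n-in\,c(x-y)\big(B(y)-b_l(y)\big)\Xi_{n-1},\qquad \Xi_n|_{y=0}=0 .
$$
Put $\hat B(v)=U(0,v)(B(v)-b_l(v))U(v,0)$. Iterating Duhamel's formula gives
$$
\xi_n^l=(-i)^n\int_{[0,y]^n}\prod_{i=1}^nc(x-y_i)\;W(y_1,\dots,y_n)\,dy_1\cdots dy_n .\tag{3.3}
$$
Here $W$ is the symmetric function which, for $y_1\ge\dots\ge y_n$, equals the $l$-th component of $U(y,0)\hat B(y_1)\cdots\hat B(y_n)\Psi(0)$.

Because $[H,B]=\varepsilon[A,B]$, we can choose $M$ so that $\|\hat B\|\le M$ and $\hat B$ is norm-Lipschitz with constant $M\varepsilon$. The ordered product is continuous where two times coincide. Therefore $\|W\|\le M^n$, and $W$ is Lipschitz in each variable with constant $M^n\varepsilon$.

Moreover, $W=0$ when some $y_i=y$, because the $l$-th row of $B(y)-b_l(y)$ vanishes. Hence
$$\|W\|\le M^n\min(1,\varepsilon(y-y_1)).$$
Inserting this in (3.3), and using $y-y_1\le x-y_1$, proves the first bound.

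For the second bound, regard the $n$ occurrences of $x$ in (3.3) as separate variables $x_i$. Integration by parts gives
$$
\int_0^yc(x_1-y_1)W\,dy_1=-\tau(x_1)W|_{y_1=0}-\int_0^y\tau(x_1-y_1)\,\partial_{y_1}W\,dy_1 .
$$
The right side is $C^1$ in $x_1$, and its derivative at $x_1=x$ has norm at most $M^n\lambda^2\varrho$. Each remaining integration contributes a factor at most $\lambda^2G(u)$. Summing over the $n$ variables proves the bound. The estimate on $\int\varrho$ follows from (3.1). ∎

## 4. Two-time functions

Fix $j\ne k$, and abbreviate $z=z_{jk}$ and $b=b_{jk}$. For levels $l,r$ and times $0\le y\le x$, define
$$
Y(x,y)=U_j(x,y)^*U_k(x,y),\qquad F_{lr}(x,y)=\langle\psi_l(y),Y(x,y)\psi_r(y)\rangle .
$$
Thus $|F_{lr}|\le1$. Also put
$$
\kappa_{lr}(u)=ib(y)\big(b_{lj}(y)\overline{\tau(u)}-b_{rk}(y)\tau(u)\big),\qquad \eta=\eta(y)=\delta+G(y).
$$
We drop the indices $l,r$ when they are fixed. Note that $|\kappa|\le C\lambda^2G$ and $|\kappa'|\le C\lambda^2\nu$. Finally, let
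$$
M_n=\sum_{i=0}^n\binom ni\langle\xi^l_i,Y\xi^r_{n-i}\rangle,\qquad\text{so that } M_0=F.
$$

**Lemma 6.** *(a) We have*
$$
\partial_xM_n=i\zeta M_n+ib(x)M_{n+1}+R_n,\qquad \zeta=z(x)+\kappa(u)+K(x,y),\tag{4.1}
$$
*where $R_0=0$ and, for $n\ge1$,*
$$
|M_n|\le(2M\lambda^2)^nG(u)^{n-1}\delta,\qquad |R_n|\le n(2M\lambda^2)^nG(u)^{n-1}\varrho .\tag{4.2}
$$
*The scalar function $K$ satisfies*
$$
|K|\le C\lambda^2(\delta+G(x))\le C\lambda^2\eta,\qquad \int_y^{y+1/\varepsilon}|\partial_xK|\,dx\le C\lambda^2\eta .\tag{4.3}
$$

*(b) With $z_{ll}=0$ and all coefficients evaluated at $y$,*
$$
\partial_yF_{lr}=i\big(z_{lr}-z-\kappa_{lr}(u)\big)F_{lr}+i\varepsilon\sum_n\big(A_{nl}F_{nr}-A_{rn}F_{ln}\big)+O(\lambda^2\eta).\tag{4.4}
$$
*For $(l,r)=(j,k)$, the first and last terms vanish identically.*

*Proof.* (a) Put $I_j=\int_y^xc(x-v)b_j(v)\,dv$. From $\partial_xY=iU_j^*(H_j-H_k)U_k$ and (3.2),
$$
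\partial_xY=i\big(e_{jk}+ib(\bar I_j-I_k)\big)Y+ib\big(a^*(x)Y+Ya(x)\big).
$$
Now use $a(x)\xi_n^l=\xi^l_{n+1}-iJ_l\xi^l_n$ and Pascal's rule. This gives (4.1) with
$$\zeta=e_{jk}(x)+ib(x)\big(\overline{I_j+J_l}-(I_k+J_r)\big),$$
where $R_n$ collects the terms in which $\partial_x$ falls on a vector $\xi$. Lemma 5 gives (4.2).

Let $Z_{jl}=I_j+J_l-b_j(x)\tau_0$. By (2.1), $\zeta-z(x)=ib(x)(\bar Z_{jl}-Z_{kr})$. We have
$$
Z_{jl}=\int_0^uc(v)b_j(x-v)\,dv+\int_u^xc(v)b_l(x-v)\,dv-b_j(x)\tau_0 .
$$
Differentiating in $x$ gives $-b_{lj}(y)c(u)+b_l(0)c(x)$, plus the same expression with $b_j,b_l$ replaced by $b_j',b_l'$. A slow function changes by at most $C\min(1,\varepsilon v)$ over a time $v$. Therefore, by (3.1),
$$
Z_{jl}=b_{lj}(y)\tau(u)+O\big(\lambda^2(\delta+G(x))\big),
$$
$$
\partial_xZ_{jl}=-b_{lj}(y)c(u)+O\big(\lambda^2(\nu(x)+\varepsilon\delta+\varepsilon G(u))\big).
$$
The same estimates hold for $Z_{kr}$. They give the bound on $|K|$, and also
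$$|\partial_xK|\le C\lambda^2\big(\nu(x)+\varepsilon\delta+\varepsilon G(u)+\min(1,\varepsilon u)\nu(u)\big).$$
Integrating this proves (4.3).

(b) Since $\partial_yU_j(x,y)=iU_j(x,y)H_j(y)$, the derivative $\partial_yF_{lr}$ equals the middle term of (4.4) plus
$$
-i\langle(H_j-H_l)\psi_l,Y\psi_r\rangle+i\langle\psi_l,Y(H_k-H_r)\psi_r\rangle .\tag{4.5}
$$
This vanishes if $(l,r)=(j,k)$.

In general, (3.2) gives $[a(y),Y]=i\vartheta Y$ and $[Y,a^*(y)]=i\bar\vartheta Y$, where
$$
\vartheta=\int_y^xc(y-v)b(v)\,dv=b(y)\big(\bar\tau_0-\overline{\tau(u)}\big)+O(\lambda^2\delta).
$$
Lemma 5 at $x=y$ gives $a(y)\psi_l=-ib_l\tau_0\psi_l+O(\lambda^2\eta)$ in norm. In (4.5), move each creation operator to the left of $Y$ and each annihilation operator to its right. The result is
$$
i\Big[e_{lr}-e_{jk}+i(b_{lr}-b)(b_l\bar\tau_0-b_r\tau_0)-ib_{jl}\vartheta+ib_{kr}\bar\vartheta\Big]F_{lr}+O(\lambda^2\eta).
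$$
By (2.1), the bracket equals $z_{lr}-z-\kappa_{lr}(u)+O(\lambda^2\delta)$. ∎

Since $G(x)\le G(u)$, we can fix $u_0>0$ and $\varepsilon_0>0$ such that, for all indices, all $u\ge u_0$ and all $\varepsilon\le\varepsilon_0$,
$$
|\kappa|+|K|\le z_*/2,\qquad 8M\lambda^2G(u)\sup|b|\le z_* .\tag{4.6}
$$
This requires no smallness of $\lambda$.

The remainder $\partial_xF-i\zeta F=ibM_1$ is pointwise $O(\lambda^2\delta)$. The main step of the proof is that its integral over a time $1/\varepsilon$ is no larger.

**Lemma 7.** *For $y\le X\le y+1/\varepsilon$, we have $\big|\int_y^XbM_1\,dx\big|\le C\lambda^2\delta$.*

*Proof.* The range $u\le u_0$ is covered by (4.2). For $u\ge u_0$ we have $|\zeta|\ge z_*/2$, and we define
$$S=\sum_{n\ge1}(-b/\zeta)^nM_n .$$
By (4.6), $2M\lambda^2G(u)|b/\zeta|\le\frac12$. So, by (4.2), this series and its termwise derivative converge locally uniformly, and $|S|\le C\lambda^2\delta$.

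Now apply (4.1). The term $(-b/\zeta)^nibM_{n+1}$ cancels the term $(-b/\zeta)^{n+1}i\zeta M_{n+1}$. Thus the sum telescopes:
$$
\partial_xS=-ibM_1+\sum_{n\ge1}\Big[(-b/\zeta)^nR_n+n(-b/\zeta)^{n-1}\partial_x(-b/\zeta)\,M_n\Big].
$$
The last sum is bounded by $C\lambda^2\big(\varrho+\delta|\partial_x(b/\zeta)|\big)$. By (4.3), the total variation of $b/\zeta$ on $[y+u_0,y+1/\varepsilon]$ is at most $C$. Integration, together with the bound on $\int\varrho$ from Lemma 5, finishes the proof. ∎

## 5. The rates

Fix a smooth function $\theta:[0,\infty)\to[0,1]$ that equals $0$ on $[0,u_0]$ and $1$ on $[u_0+1,\infty)$. For fixed $y$, define the following functions of $u$:
$$
\zeta_0=z(y)+\kappa,\qquad q_0=\theta\kappa/\zeta_0,\qquad w=w_{lr}=i(1-\theta)\kappa-q_0' .
$$
For $u\ge u_0+1$ we have $w=-z\kappa'/\zeta_0^2$. Since $\nu$ is bounded below on compact sets,
$$
|w|\le C\lambda^2\nu(u),\qquad |\partial_yw|\le C\varepsilon\lambda^2\nu(u),\tag{5.1}
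$$
where $\partial_y$ is taken at fixed $u$.

For $l\in\{j,k\}$ let $E_l(u)=\exp\big(i\int_0^u(z(y)+\kappa_{ll})\big)$. Explicitly,
$$
E_j=e^{i\tilde e_{jk}u-b^2Q(u)},\qquad E_k=e^{i\tilde e_{jk}u-b^2\overline{Q(u)}} .
$$
Fourier inversion gives
$$
Q(u)=\frac{\lambda^2}{4\pi}\int_{\mathbb R}\hat\gamma(\omega)\frac{1-i\omega u-e^{-i\omega u}}{\omega^2}\,d\omega-iu\operatorname{Im}\tau_0 .\tag{5.2}
$$
By the Lévy–Khinchin formula, $e^{-b^2Q(u)}=\int e^{-i\omega u}\,\mathsf P(d\omega)$ for some probability measure $\mathsf P$. In particular, $|E_l|\le1$.

*Proof of Proposition 3.* (a) A direct calculation gives
$$w_{ll}E_l=\big((1-q_0)E_l\big)'-izE_l .$$
Multiply by $e^{-su}$, integrate, and let $s\downarrow0$. Since $q_0(u)\to0$ as $u\to\infty$ and $z\ne0$, the limit $\mathcal E_l=\lim_{s\downarrow0}\int_0^\infty e^{-su}E_l\,du$ exists, and
$$
1+\int_0^\infty w_{ll}E_l\,du=-iz\,\mathcal E_l .\tag{5.3}
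$$
By (2.2),
$$
\Gamma_{j\to k}=2|A_{jk}|^2\operatorname{Re}\mathcal E_j,\qquad \Gamma_{k\to j}=2|A_{jk}|^2\operatorname{Re}\mathcal E_k .\tag{5.4}
$$
Continuity and the upper bound follow from (5.1), (5.3) and $\operatorname{Re}(i/z)=O(\lambda^2)$. Nonnegativity follows from
$$
\operatorname{Re}\mathcal E_j=\lim_{s\downarrow0}\int\frac{s\,\mathsf P(d\omega)}{s^2+(\tilde e_{jk}-\omega)^2}.\tag{5.5}
$$

(b) By (a), it suffices to consider small $\lambda$. Then $|\zeta_0|\ge z_*/2$ for all $u$, and the calculation in (a) can be repeated with $\theta\equiv1$. Keeping the boundary value $q_0(0)$, it gives
$$
\mathcal E_j=\frac i{\zeta_0(0)}+b^2\int_0^\infty\frac{c(u)E_j(u)}{\zeta_0(u)^2}\,du .
$$
The number $\zeta_0(0)=z-ib^2\tau_0$ is real. Moreover, $\zeta_0=e_{jk}+O(\lambda^2)$ and $E_j=e^{ie_{jk}u}+O(\min(1,\lambda^2u))$. Taking real parts proves (b).

(c) In both cases $\hat\gamma(\omega)\ge\hat\gamma(-\omega)$ for $\omega>0$. Insert a factor $e^{-su}$ in the definition of $\tau_0$ and use monotone convergence. This gives
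$$\operatorname{Im}\tau_0=-\frac{\lambda^2}{4\pi}\int_0^\infty\frac{\hat\gamma(\omega)-\hat\gamma(-\omega)}{\omega}\,d\omega .$$
Hence (5.2) becomes
$$Q(u)=\lim_{s\downarrow0}\frac{\lambda^2}{4\pi}\int_{|\omega|>s}\hat\gamma(\omega)\frac{1-e^{-i\omega u}}{\omega^2}\,d\omega .$$
So $\mathsf P$ is a weak limit of compound Poisson laws.

In the thermal case, their jump measures become even after multiplication by $e^{-\beta\omega/2}$. This property is preserved by convolution and by weak limits, so $\mathsf P(-d\omega)=e^{-\beta\omega}\mathsf P(d\omega)$. In the other case, $\mathsf P$ is supported in $[0,\infty)$. Both claims now follow from (5.5), since only an arbitrarily small neighbourhood of $\tilde e_{jk}$ contributes to that limit. ∎

## 6. Reduction to a short memory

Let $L=\partial_x-iz(x)$, acting on the first variable of a two-time function.

**Lemma 8.** *If $f$ is slow and $y\le X\le y+1/\varepsilon$, then*
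$$
\int_y^Xf(x)\,LF(x,y)\,dx=f(y)\int_0^\infty w(u)F(y+u,y)\,du+O\big(\lambda^2(\eta+G(X-y))\big).
$$

*Proof.* Let $q=\theta(u)f(x)(\kappa+K)/\zeta$, so that $q=0$ at $x=y$. Use $\partial_xF=i\zeta F+ibM_1$ and integrate by parts. The left side becomes
$$
i\int_y^X(f-q)bM_1\,dx+(qF)\big|_{x=X}+\int_y^X\big[i(1-\theta)f(\kappa+K)-\partial_xq\big]F\,dx .\tag{6.1}
$$
The function $f-q$ has bounded supremum and bounded total variation on $[y,X]$. So the first term is $O(\lambda^2\delta)$ by Lemma 7. The second term is $O(\lambda^2(\eta+G(X-y)))$.

We claim that the bracket in (6.1) differs from $f(y)w$ by $O(\lambda^2\eta)$ in $L^1([y,X])$. For the part containing $1-\theta$, this follows from (4.3), because $1-\theta$ has bounded support. For the other part, write
$$
q-f(y)q_0=\theta\Big(\frac{fK}{\zeta}+\kappa\,q_1\Big),\qquad q_1=\frac{f(x)}\zeta-\frac{f(y)}{\zeta_0}.
$$
The term $\theta fK/\zeta$ has total variation $O(\lambda^2\eta)$ by (4.3). Next, $\zeta-\zeta_0=z(x)-z(y)+K$. Hence, for $u_0\le u\le1/\varepsilon$,
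$$
|q_1|\le C(\varepsilon u+\eta),\qquad |\partial_xq_1|\le C\big(\varepsilon+|\partial_xK|+\nu(u)(\varepsilon u+\eta)\big).
$$
The total variation of $\theta\kappa q_1$ is therefore at most
$$
C\lambda^2\int_0^{1/\varepsilon}\big[\nu(u)(\varepsilon u+\eta)+\varepsilon G(u)+|\partial_xK|\big]du\le C\lambda^2\eta .
$$
This proves the claim. Finally, by (5.1), extending the $u$-integral to infinity costs $O(\lambda^2G(X-y))$. ∎

Define
$$
\Theta_{lr}(y)=F_{lr}(y,y)+\int_0^\infty w_{lr}(u)F_{lr}(y+u,y)\,du .
$$
Let $I=[T_0,T_1]\subset[0,\infty)$ be any interval, and put $\ell=1+\varepsilon(T_1-T_0)$. By (3.1), the mean of $\eta$ over $[T_0,T_0+\ell/\varepsilon]\supset I$ is at most $2\delta$.

**Lemma 9.** *(a) If $l\ne r$ and $f$ is slow, then*
$$
\varepsilon\Big|\int_IfF_{lr}(y,y)\,dy\Big|+\varepsilon\Big|\int_If\,\Theta_{lr}\,dy\Big|\le C\ell(\varepsilon+\lambda^2\delta).
$$

*(b) If $l\in\{j,k\}$, then*
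$$
\varepsilon\int_I\big|\Theta_{ll}+iz\,\mathcal E_l\,p_l\big|\,dy\le C\ell\lambda^2\sigma .
$$

*Proof.* (a) Add (4.1) for $n=0$ to (4.4). The terms containing $\kappa$ cancel, so for fixed $u$,
$$
\frac d{dy}F_{lr}(y+u,y)=iz_{lr}(y)F_{lr}(y+u,y)+O\big(\varepsilon+\min(1,\varepsilon u)+\lambda^2\eta\big).
$$
Since $|z_{lr}|\ge z_*$, one integration by parts yields
$$
\varepsilon\Big|\int_If(y)F_{lr}(y+u,y)\,dy\Big|\le C\ell\big(\varepsilon+\min(1,\varepsilon u)+\lambda^2\delta\big).
$$
Taking $u=0$ bounds the first term in (a). For the second term with $\lambda>0$, apply the same inequality to $fw/(\lambda^2\nu(u))$, which is slow uniformly in $u$ by (5.1). Then integrate against $\lambda^2\nu(u)\,du$. If $\lambda=0$, then $w=0$.

(b) Put $D(u)=F_{ll}(y+u,y)-p_l(y)E_l(u)$. By (5.3),
$$\Theta_{ll}+iz\mathcal E_lp_l=\int_0^\infty wD\,du .$$
We first show that
$$
|D(u)|\le C\min(1,\varepsilon u^2+\lambda^2\eta u).\tag{6.2}
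$$

The commutators $[H_j(v),H_j(v')]$ are scalars, so $U_j(x,y)$ is a Weyl operator times a phase (cf. [1, §3.2]). Consequently $Y$ is a phase times $e^{i(\mathbf a+\mathbf a^*)}$, where $\mathbf a=\int_y^xb(v)a(v)\,dv$. Let $\mathbf a_0$ be the scalar $-i\int_y^xb(v)J_l(v,y)\,dv$.

For $\xi\in\mathcal D$, the function $\phi(s)=\langle\xi,e^{is(\mathbf a+\mathbf a^*)}\xi\rangle$ satisfies
$$
\big|\phi'-\big(2i\operatorname{Re}\mathbf a_0-s[\mathbf a,\mathbf a^*]\big)\phi\big|\le2\|\xi\|\,\|(\mathbf a-\mathbf a_0)\xi\| .
$$
Because $[\mathbf a,\mathbf a^*]$ is a nonnegative scalar, it follows that
$$
\big|\phi(1)-\|\xi\|^2e^{2i\operatorname{Re}\mathbf a_0-[\mathbf a,\mathbf a^*]/2}\big|\le2\|\xi\|\,\|(\mathbf a-\mathbf a_0)\xi\| .
$$
For $\xi=\psi_l(y)$, the right side is at most $C\lambda^2\delta u$ by Lemma 5. For the coherent vector $\Omega_l=U_l(y,0)\Omega$, it vanishes by (3.2). Therefore
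$$|F_{ll}-p_l\langle\Omega_l,Y\Omega_l\rangle|\le C\lambda^2\delta u .$$

The calculation leading to (4.1), applied to $\Omega_l$, gives $\langle\Omega_l,Y\Omega_l\rangle=\exp(i\int_y^x\zeta)$. Both this exponential and $E_l$ have modulus at most one. Their exponents differ by $O(\varepsilon u^2+\lambda^2\eta u)$. This proves (6.2).

The function $\eta\mapsto\int\nu(u)\min(1,\varepsilon u^2+\lambda^2\eta u)\,du$ is concave and increasing. So (5.1), (6.2) and Jensen's inequality prove (b) with the general definition of $\sigma$.

Now assume (S). By (4.1),
$$D'=i\zeta_0D+O(\min(1,\varepsilon u)+\eta).$$
Define $\mathcal Tw=(1-\theta)w-\big(\theta w/(i\zeta_0)\big)'$. Integration by parts gives
$$\int_0^\infty wD=\int_0^\infty(\mathcal Tw)D+O(\lambda^2\eta).$$
Condition (S) implies $|\kappa^{(n)}|\le C\lambda^2(1+u)^{-m-n}$ for $n\le3$. Hence $|\mathcal T^nw|\le C\lambda^2(1+u)^{-1-m-n}$ for $n\le2$. We may therefore integrate by parts once more. With (6.2), this gives
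$$
\Big|\int_0^\infty wD\Big|\le C\lambda^2\eta+C\lambda^2\int_0^\infty\frac{\varepsilon u^2+\eta u}{(1+u)^{3+m}}\,du\le C\lambda^2\eta .
$$
This proves (b) with $\sigma=\delta$. ∎

## 7. The balance equation and the proof of Theorem 2

The Schrödinger equation gives
$$
p_j'=2\varepsilon\sum_{k\ne j}\operatorname{Im}(A_{jk}\rho_{jk}),\qquad \rho_{jk}=\langle\psi_j,\psi_k\rangle .\tag{7.1}
$$
For the fixed pair $(j,k)$, write $\rho=\rho_{jk}$ and $\alpha=A_{jk}/(iz)$.

**Proposition 10.** *For every interval $I=[T_0,T_1]\subset[0,\infty)$,*
$$
\begin{aligned}
2\varepsilon\operatorname{Im}\int_IA_{jk}\rho={}&2\varepsilon\operatorname{Im}\Big([\alpha\rho]_{T_0}^{T_1}-\int_I\alpha'\rho\Big)+\varepsilon^2\int_I\big(\Gamma_{k\to j}p_k-\Gamma_{j\to k}p_j\big)\\
&+O(\ell\lambda^2\varepsilon\sigma)+R_{\rm in}+R_{\rm off}.
\end{aligned}\tag{7.2}
$$
*Here $R_{\rm in}=O(\lambda^2\varepsilon)$, and $R_{\rm in}=0$ if $\rho(0)=0$. Also $R_{\rm off}=O(\ell\varepsilon(\varepsilon+\lambda^2\delta))$, and $R_{\rm off}=0$ if $d=2$.*

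*Proof.* By Lemma 6(b), $\partial_yF_{jk}=\varepsilon N$ exactly, where
$$N(x,y)=i\sum_n\big(A_{nj}(y)F_{nk}-A_{kn}(y)F_{jn}\big).$$
Since $\rho(x)=F_{jk}(x,x)$, we have $\rho'=iz\rho+\varepsilon N(x,x)+(LF_{jk})(x,x)$. Multiply by $\alpha$ and integrate:
$$
\int_IA_{jk}\rho=[\alpha\rho]_{T_0}^{T_1}-\int_I\alpha'\rho-\int_I\alpha(x)\,(\varepsilon N+LF_{jk})(x,x)\,dx .\tag{7.3}
$$

Choose a smooth function $\chi$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. The fundamental theorem of calculus in $y$ gives
$$
(LF_{jk})(x,x)=\chi(\varepsilon x)LF_{jk}(x,0)+\varepsilon\int_0^x\big[\chi(\varepsilon(x-y))LN-\chi'(\varepsilon(x-y))LF_{jk}\big](x,y)\,dy .\tag{7.4}
$$
We multiply (7.4) by $\alpha(x)$ and integrate over $I$.

The first term contributes $O(\lambda^2)$, by Lemma 8 with $y=0$. It vanishes if $\rho(0)=0$, since $F_{jk}(x,0)=\rho(0)\langle\Omega,Y(x,0)\Omega\rangle$. This term accounts for $R_{\rm in}$.

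In the second term, integrate first in $x$, and put $X=\min(T_1,y+1/\varepsilon)$. There are two ranges of $y$.

- If $y\in I$, the $x$-integral runs over $[y,X]$. Apply Lemma 8 to the slow functions $\alpha(x)\chi(\varepsilon(x-y))$ and $\alpha(x)\chi'(\varepsilon(x-y))$. Their values at $x=y$ are $\alpha(y)$ and $0$.
- If $\max(0,T_0-1/\varepsilon)\le y<T_0$, the $x$-integral is the difference of the integrals over $[y,X]$ and $[y,T_0]$. The main terms from Lemma 8 cancel, leaving $O(\lambda^2(\eta+G(T_0-y)))$.

By (3.1), these errors, integrated against $\varepsilon\,dy$, total $O(\ell\lambda^2\delta)$. Apart from the initial term, the last integral in (7.3) therefore equals
$$
i\varepsilon\int_I\alpha\sum_n\big(A_{nj}\Theta_{nk}-A_{kn}\Theta_{jn}\big)\,dy+O(\ell\lambda^2\delta).
$$

The terms with $n\notin\{j,k\}$ are bounded by Lemma 9(a), and they account for $R_{\rm off}$. Since $A$ has zero diagonal, Lemma 9(b) evaluates the remaining terms as
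$$
i\varepsilon\int_I\alpha A_{kj}(\Theta_{kk}-\Theta_{jj})=-i\varepsilon\int_I|A_{jk}|^2(\mathcal E_kp_k-\mathcal E_jp_j)+O(\ell\lambda^2\sigma).
$$
Insert this in (7.3), take $2\varepsilon\operatorname{Im}$, and use (5.4). ∎

*Proof of Theorem 2.* (a) The boundary term in (7.2) is $O(\varepsilon)$. Since $\alpha'/\varepsilon$ is slow, Lemma 9(a) gives
$$
\varepsilon\int_I\alpha'\rho=O\big(\ell\varepsilon(\varepsilon+\lambda^2\delta)\big).\tag{7.5}
$$
For the rest of this proof we use rescaled time. Write (2.3) as $\dot\pi=\varepsilon\mathcal L\pi$, and put $\sigma_1=\varepsilon+\lambda^2\sigma$. By (7.1), (7.2) and (7.5), for all $t\ge t_0\ge0$,
$$
R(t):=p(t)-p(t_0)-\varepsilon\int_{t_0}^t\mathcal Lp\,ds=O\big(\varepsilon(1+\sigma_1(t-t_0))\big).
$$
The propagator $V(t,s)$ of (2.3) is a stochastic matrix, hence an $\ell^1$-contraction. Variation of constants gives
$$
p(t)-V(t,t_0)p(t_0)=R(t)+\varepsilon\int_{t_0}^tV(t,s)\mathcal L(s)R(s)\,ds .
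$$
For $t-t_0\le1/\varepsilon$, it follows that
$$
\|p(t)-V(t,t_0)p(t_0)\|_1\le C\varepsilon\big(1+\sigma_1(t-t_0)\big).\tag{7.6}
$$
Split a longer interval into at most $1+\varepsilon(t-t_0)$ such pieces and add the errors. Since $\sigma_1\ge\varepsilon$, this extends (7.6) to all $t\ge t_0$. Taking $t_0=0$ proves (a).

(b) Subtract $\min_{k\ne n}\Gamma_{k\to n}$ from every rate into level $n$. The result is another Markov generator $\mathcal L_1$. On vectors with zero sum, $\mathcal L=\mathcal L_1-\Gamma_*$. So on such vectors
$$\|V(t,s)\|_{1\to1}\le\exp\Big(-\varepsilon\int_s^t\Gamma_*\Big).$$
This is at most $e^{-1}$ over a time $t_*=s_0\lceil1/(\varepsilon\Gamma_0)\rceil$. Apply (7.6) on consecutive intervals of length $t_*$, and sum the resulting geometric series. This gives $\sup_t\|p-\pi\|_1\le C\varepsilon(1+\sigma_1t_*)$, which is (b).

(c) By (a), $p_n=O(\varepsilon)$ for $n\ne1$ and $t\le1$. Hence $|\rho_{jk}|\le\sqrt{p_jp_k}=O(\varepsilon^{1/2})$ for all $j\ne k$. So the boundary term in (7.2) is $O(\varepsilon^{3/2})$. Also $R_{\rm in}=0$. Now (7.1), (7.2) and (7.5) give (c). ∎

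## 8. Proof of Theorem 1

Take $(j,k)=(2,1)$ and write $A=A_{21}$, so that $A(0)=0$. All physical times in this section lie in $[0,1/\varepsilon]$. For any quantity, let $\Delta$ denote its value at coupling $\lambda$ minus its value at coupling $0$. We may assume $\lambda>0$.

Here $R_{\rm in}=R_{\rm off}=0$. With $T=t/\varepsilon$, Proposition 10 gives
$$
p_2(T)=2\varepsilon\operatorname{Im}\Big(\alpha(T)\rho(T)-\int_0^T\alpha'\rho\Big)+\varepsilon^2\int_0^T\big(\Gamma_{1\to2}p_1-\Gamma_{2\to1}p_2\big)+O(\lambda^2\varepsilon\sigma).\tag{8.1}
$$
In particular $p_2=O(\varepsilon)$. So the second term equals $\varepsilon^2\int_0^T\Gamma_{1\to2}+O(\lambda^2\varepsilon^2)$. At coupling $0$, only the first term of (8.1) is present.

We have $\Delta\alpha=O(\lambda^2)$ and $\Delta\alpha'=O(\lambda^2\varepsilon)$. The theorem therefore follows by applying $\Delta$ to (8.1), once we prove
$$
\rho|_{\lambda=0}=O(\varepsilon),\qquad \Delta\rho=O(\lambda^2\delta).\tag{8.2}
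$$

**Step 1: a crude comparison.** Equation (4.1) for $n=0$, and the system (4.4), differ from their versions at coupling $0$ by $O(\lambda^2)$. Those versions generate unitary evolutions of the vector $(F_{lr})\in\mathbb C^4$. Integrate first in $x$ at $y=0$, and then in $y$. This gives
$$
\Delta F_{lr}=O(\lambda^2/\varepsilon).\tag{8.3}
$$

**Step 2: gaining one power of $\varepsilon$.** Fix $x$ and put $D=F_{11}-F_{22}$. By (4.4),
$$
\begin{aligned}
\partial_yF_{21}&=i\varepsilon\bar AD,\qquad F_{21}(x,0)=0,\\
\partial_yD&=-izD+2i\varepsilon(AF_{21}-\bar AF_{12})+O\big(\lambda^2(\eta+G(x-y))\big),\\
\partial_yF_{12}&=-2ie_{21}F_{12}-i\varepsilon AD+O(\lambda^2).
\end{aligned}\tag{8.4}
$$
Call $f$ *admissible* if both $f$ and $\lambda^{-2}\Delta f$ are slow. For admissible $f$, solve the second equation for $D$ and integrate by parts. By (3.1),
$$
\int_0^yfD=\Big[\frac{ifD}z\Big]_0^y-\int_0^y\Big(\frac{if}z\Big)'D+2\varepsilon\int_0^y\frac fz\big(AF_{21}-\bar AF_{12}\big)+O(\lambda^2\delta/\varepsilon).\tag{8.5}
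$$
By (8.3), applying $\Delta$ to any term on the right gives $O(\lambda^2/\varepsilon)$. The third equation in (8.4) is treated in the same way, with $2e_{21}$ in place of $z$. Thus
$$
\Delta\int_0^yfD=O(\lambda^2/\varepsilon),\qquad \Delta\int_0^yfF_{12}=O(\lambda^2/\varepsilon).\tag{8.6}
$$
The first equation in (8.4) now gives $\Delta F_{21}=O(\lambda^2)$, and in particular $\Delta\rho=O(\lambda^2)$. By (7.1), $\Delta p_2=O(\lambda^2)$.

**Step 3: the final bound.** Use (8.5) with $f=\bar A$ and $y=x$. Since $A(0)=0$ and $D(x,x)=1-2p_2(x)$, we obtain
$$
\rho(x)=-\varepsilon\frac{\bar A(x)}{z(x)}\big(1-2p_2(x)\big)+\varepsilon\int_0^x\Big(\frac{\bar A}z\Big)'D+2i\varepsilon^2\int_0^x\frac{\bar A}z\big(AF_{21}-\bar AF_{12}\big)+O(\lambda^2\delta).
$$
At coupling $0$, this is $O(\varepsilon)$.

Applying $\Delta$ to each of the three explicit terms gives $O(\lambda^2\varepsilon)$:

- For the first term, use $\Delta p_2=O(\lambda^2)$.
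- For the second, use (8.6) with the admissible function $\varepsilon^{-1}(\bar A/z)'$.
- For the third, use $\Delta F_{21}=O(\lambda^2)$ and (8.6).

Since $\varepsilon\le C\delta$, this proves (8.2), and with it Theorem 1. ∎
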